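\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\Z}{\mathbb Z}
\newcommand{\C}{\mathcal C}
\newcommand{\F}{\mathcal F}
\newcommand{\G}{\mathcal G}
\newcommand{\K}{\mathcal K}
\newcommand{\HH}{\mathcal H}
\newcommand{\supp}{\operatorname{supp}}

\begin{document}

\begin{center}
{\large\bf On maximal weakly separated set-systems with symmetries}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{quote}
{\bf Abstract.} \small
Danilov, Karzanov and Koshevoy proved that for $\omega\in S_n$ every maximal
$\omega$-chamber weakly separated collection has $\ell(\omega)+n+1$ members.
We extend this purity theorem to affine permutations. The extension follows from
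a purity theorem for marked surfaces of any topological type, with punctures and
cone points allowed: all maximal weakly separated collections invariant under the
fundamental group have the same number of orbits, given by an explicit formula.
The classical theorem is the case of a disc. A disc with one cone point gives
purity for rotationally symmetric collections.
\end{quote}

\section{Introduction}\label{sec:intr}

Let $E$ be a cyclically ordered set. A \emph{multiset} is a finitely supported
function $X\colon E\to\Z_{\ge0}$, and its \emph{size} $|X|$ is the sum of its
values. Finite sets and single points are identified with their indicator
functions. An \emph{alternation} of a function on $E$ is a quadruple of distinct
cyclically ordered points at which the function has signs $+,-,+,-$.

\medskip\noindent\textbf{Definition 1}
Multisets $X,Y$ are \emph{chord separated}, written $X\perp Y$, if $X-Y$ has no
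alternation. If also $|X|=|Y|$, they are \emph{weakly separated}. A collection is
a \emph{c-collection} (a \emph{ws-collection}) if its members are pairwise chord
(weakly) separated.

\medskip
The original notion of Leclerc and Zelevinsky~\cite{LZ} concerns subsets of a
linearly ordered set, and is recovered by adding a point $\infty$ that closes the
line to a circle. Thus sets $A,B\subseteq\Z$ with finite symmetric difference are
\emph{weakly separated} if $1_A-1_B$, extended to $\infty$ so as to have sum zero,
has no alternation.

An \emph{affine permutation} is a bijection $\omega\colon\Z\to\Z$ with
$\omega(i+n)=\omega(i)+n$ and $\sum_{i=1}^n(\omega(i)-i)=0$. An \emph{inversion}
is a pair $i<j$ with $\omega(i)>\omega(j)$. The \emph{length} $\ell(\omega)$ is
the number of inversions with $1\le i\le n$.

\medskip\noindent\textbf{Definition 2}
A nonempty proper subset $X$ of $\Z$ is an \emph{$\omega$-chamber set} if it
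contains, with each $i$, all $j<i$ such that $\omega(j)<\omega(i)$. A collection
of subsets of $\Z$ is \emph{periodic} if it is preserved by the shift
$i\mapsto i+n$ and its inverse.

\medskip
Throughout, ``maximal'' means maximal by inclusion among the collections with the
stated properties. Our first result is the following.

\medskip\noindent\textbf{Theorem A} \emph{For any affine permutation $\omega$,
every maximal periodic ws-collection of $\omega$-chamber sets consists of exactly
$\ell(\omega)+n$ orbits of the shift.}

\medskip
Suppose $\omega$ preserves $[n]=\{1,\dots,n\}$. Then the $\omega$-chamber sets are
the shifts of the sets $\Z_{\le0}\cup X$, where $X\subseteq[n]$ is a chamber set
in the sense of~\cite{LZ}. Sets from different blocks are nested, and
$X=\emptyset$ and $X=[n]$ give the same orbit. So in this case Theorem~A is the
main theorem of Danilov, Karzanov and Koshevoy~\cite{DKK}, with the value
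$\ell(\omega)+n+1$.

The shift generates the fundamental group of a punctured disc. Our main result
replaces this disc by an arbitrary surface.

\medskip\noindent\textbf{Definition 3}
A \emph{marked orbifold} is a compact connected surface $\Sigma$, orientable or
not, with two disjoint finite subsets $M$ and $Q$. The set $M\ne\emptyset$ of
\emph{marked points} meets every boundary component. It consists of the boundary
points $M_\partial$ and the \emph{punctures} $M_\circ$. The set $Q$ of
\emph{cone points} lies in the interior, and each $q\in Q$ has an order
$p(q)\in\{2,3,\dots,\infty\}$. We put $\chi:=\chi(\Sigma)-|M_\circ|$ and require
$\chi-\sum_{q}(1-1/p(q))<|M_\partial|/2$.

\medskip
The inequality excludes only degenerate cases such as the digon. It says that
there is a hyperbolic structure of finite area, with geodesic boundary, in which
the marked points and the cone points of infinite order lie at infinity. The
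orbifold fundamental group $\Gamma$ then acts on the hyperbolic plane. The lifts
of the marked points form a $\Gamma$-invariant subset $E$ of the circle at
infinity.

Fix $k\ge1$ and a function $m\colon M\to[k]$, lifted to $E$. A multiset $X$ is
\emph{admissible} if $X\le m$. For $m\equiv1$ the admissible multisets are the
finite sets. We assume that
\begin{equation}\label{eq:room}
\sum_{y\in E\setminus\{x\}}m(y)\ge k\quad\text{for every }x\in E,
\end{equation}
which is automatic for infinite $E$. Let $\tau_p(k)$ be the number of pairs $i<j$
in $[k]$ with $p\nmid j-i$. Here $\infty$ divides only $0$.

\medskip\noindent\textbf{Theorem B} \emph{Every maximal $\Gamma$-invariant
ws-collection of admissible multisets of size $k$ consists of exactly
\[
\sum_{x\in M_\partial}\Big(km(x)-\binom{m(x)}2\Big)
-\sum_{x\in M_\circ}\big(k-1-m(x)\big)
+2\sum_{q\in Q}\tau_{p(q)}(k)-(k^2-1)\chi
\]
orbits of $\Gamma$.}

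\medskip
For a disc with $n$ marked points and $m\equiv1$ this is $k(n-k)+1$. Adding one
more marked point $\infty$ with $m(\infty)=k=n$ gives $\binom{n+1}2+1$, the value
for $2^{[n]}$. These are the purity theorems of~\cite{DKK} and of Oh, Postnikov
and Speyer~\cite{OPS}. For $k=2$ one gets the number of arcs in an ideal
triangulation. For $m\equiv k$ and $Q=\emptyset$ one gets the number of vertices
of a $k$-fold subdivided ideal triangulation, familiar from the coordinates of
Fock and Goncharov~\cite{FG}; see~\cite{Go} for the related webs.

Purity has been extended in several directions since~\cite{DKK}: to
positroids~\cite{OPS}, to domains bounded by cyclic patterns~\cite{DKK14}, to
sets separated from a balanced pair~\cite{FaG}, to chord separation~\cite{Ga},
and to oriented matroids~\cite{GP}. Karpman~\cite{Ka} and Danilov, Karzanov and
Koshevoy~\cite{DKK20} treat collections preserved by an involution that combines
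reversal with complementation. In all these results the ground set is finite.
Rotationally symmetric collections are studied in~\cite{PTZ,Fr,CGHW}. In
particular, \cite{PTZ,CGHW} determine when some collection of size $k(n-k)+1$ is
symmetric. Theorem~B describes the size of \emph{every} maximal symmetric
collection, whether or not this happens. We know of no earlier purity theorem for
weak separation in the affine case, or on a surface other than the disc.

The theorem does not follow formally from the case of the disc. A set compatible
with a given collection need not be compatible with its own translates. The
statement that overcomes this is Theorem~\ref{tm:support}:

\medskip
\emph{For any invariant c-collection of finite sets, there is an invariant
triangulation in which all these sets are connected.}

\medskip\noindent
For a finite polygon without symmetries this is due to Raman and Singh~\cite{RS};
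see also~\cite{AKP}. We apply it level by level, following the way in which
Galashin~\cite{Ga} passes between sections of a zonotopal tiling. We also use the
main theorem of~\cite{Ga} once, in Lemma~\ref{lm:two}, so our argument is not an
independent proof of the classical case.

The paper is arranged as follows. Section~\ref{sec:omega} derives Theorem~A from
Theorem~B. Section~\ref{sec:tri} collects standard facts on triangulations.
Section~\ref{sec:proof} proves Theorem~B assuming Theorem~\ref{tm:support}, which
is proved in Section~\ref{sec:support}. Section~\ref{sec:concl} treats chord
separation, rotations, and pairs of affine permutations.

For multisets, $\vee$ and $\wedge$ denote the pointwise maximum and minimum. We
write $X\perp\C$ if $X\perp Y$ for all $Y\in\C$. On a circle, $(a,b)$ and $[a,b]$
are the open and closed arcs from $a$ to $b$.

\section{Maximal periodic $\omega$-chamber ws-collections}\label{sec:omega}

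Apply Theorem~B to a disc with one puncture and $n$ boundary points, taking $m=1$
on the boundary and $m=k$ at the puncture. Then $E=\Z\cup\{\infty\}$ and
$\chi=0$. A set $Y\subset\Z$ with $|Y|\le k$ corresponds to the multiset having
multiplicity $k-|Y|$ at $\infty$. We obtain:
\begin{equation}\label{eq:nk}
\parbox{0.85\textwidth}{every maximal periodic ws-collection of subsets of $\Z$
of size at most $k$ has $nk+1$ orbits.}
\end{equation}

Let $L:=\max|\omega(i)-i|$, $D:=2L+1$ and $k:=3D$. Since $j<i-2L$ implies
$\omega(j)<\omega(i)$, a chamber set $X$ has a greatest element $h$ and a least
non-element $g$, with $h\le g+2L$. Its \emph{charge} is the integer $c$ such that
$|X\setminus\Z_{\le c}|=|\Z_{\le c}\setminus X|$. As $g-1\le c\le h$, we have
$\Z_{\le c-D}\subseteq X\subseteq\Z_{\le c+D}$. So
$\bar X:=X\cap\Z_{>c-k}$ consists of the $k$ greatest elements of $X$, and it
determines $X$.

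Chamber sets $X,X'$ are weakly separated if and only if $\bar X,\bar X'$ are.
Indeed, let their charges be $c\le c'$. If $c'-c\ge2D$, then $X\subseteq X'$ and
$\bar X\setminus\bar X'$ lies to the left of $\bar X'$, so both pairs are weakly
separated. Otherwise $1_{\bar X}-1_{\bar X'}$ is $1_X-1_{X'}$ plus the indicator
of the interval $\{c-k+1,\dots,c'-k\}$. This interval lies to the left of
$X\triangle X'$ and plays the role of $\infty$.

Let $I_c:=\omega^{-1}(\Z_{\le c})$. This is a chamber set, and for any chamber
set $X$,
\begin{equation}\label{eq:ideal}
\text{every element of $X\setminus I_c$ is less than every element of
$I_c\setminus X$.}
\end{equation}
We use a periodic version of the ``checker'' of~\cite{DKK}:
\[
\C^0:=\{I_c\cap\Z_{\ge j}\colon c,j\in\Z,\ |I_c\cap\Z_{\ge j}|\le k\}.
\]
For fixed $j$, the sets $I_c\cap\Z_{\ge j}$ form a chain with one set of each
size $s$. That set contains $j$ exactly when $s$ exceeds the number of inversions
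$(j,i)$, which is at most $2L$. Sorting the nonempty members by their least
element, we see that $\C^0$ has $1+nk-\ell(\omega)$ orbits. The members of size
$k$ are the sets $\bar I_c$, and they form $n$ orbits.

\begin{theorem}\label{tm:checker}
A set $Y\subset\Z$ with $|Y|\le k$ is weakly separated from all members of $\C^0$
if and only if $Y\in\C^0$ or $Y=\bar X$ for an $\omega$-chamber set $X$.
\end{theorem}

\begin{proof}
The difference of two members of $\C^0$ changes sign at most once along $\Z$, so
$\C^0$ is a ws-collection. For $Z\in\C^0$, by~\eqref{eq:ideal}, the signs of
$Z-\bar X$ along $\Z$ follow the pattern $+,-,+$, with some blocks possibly
empty. The value at $\infty$ is $k-|Z|\ge0$. This proves sufficiency.

Conversely, let $Y\ne\emptyset$ be weakly separated from $\C^0$, and let
$j:=\min Y$. We claim that $X:=Y\cup\Z_{<j}$ is a chamber set. If not, there are
$j<a<b$ with $a\notin Y$, $b\in Y$ and $\omega(a)<\omega(b)$. Take $a$ as large
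as possible, and put $Z:=I_{\omega(a)}\cap\Z_{\ge a}\in\C^0$. Then $Y-Z$ has
signs $+,-,+$ at $j,a,b$. Any other element of $Z\setminus Y$ would exceed $b$,
by the choice of $a$, and would complete an alternation. So
$Z\setminus Y=\{a\}$. But then $|Y|>|Z|$, and $\infty$ completes an alternation.

If $|Y|=k$, then $Y=\bar X$. Let $|Y|<k$, and choose $c$ so that
$Z':=I_c\cap\Z_{\ge j}$ has size $|Y|$. Suppose $Y\ne Z'$, and take
$a\in Z'\setminus Y$ and $b\in Y\setminus Z'$. Then $b<a$ by~\eqref{eq:ideal}.
Let $j'$ be the greatest element of $I_c$ below $j$. The set $Z:=Z'\cup\{j'\}$
is in $\C^0$, and $j',b,a,\infty$ is an alternation of $Z-Y$. Hence
$Y=Z'\in\C^0$.
\end{proof}

Now let $\C$ be a maximal periodic ws-collection of chamber sets. It contains all
$I_c$, by~\eqref{eq:ideal}. By Theorem~\ref{tm:checker}, the collection
$\{\bar X\colon X\in\C\}\cup\C^0$ is maximal in the sense of~\eqref{eq:nk}. Its
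two parts have $n$ orbits in common. So the number of orbits of $\C$ is
$(nk+1)-(1+nk-\ell(\omega))+n=\ell(\omega)+n$. This reduces Theorem~A to
Theorem~B.

\section{Polygons and their triangulations}\label{sec:tri}

The facts in this section are standard; see~\cite{FST} for surfaces, \cite{CS}
for cone points, and~\cite{DP} for the nonorientable case.

\subsection{The action of $\Gamma$}

Call $x\in E$ a \emph{cusp} if it lies over a puncture. The stabilizer of a cusp
is infinite cyclic, and the other points of $E$ have trivial stabilizers. A
nontrivial element of $\Gamma$ fixes at most one point of $E$. Since $\Gamma$
contains no reflections, an element exchanging two points of $E$ preserves the
cyclic order.

The stabilizer of a finite subset of $E$ with at least two points is a finite
group of rotations. The conjugacy classes of maximal nontrivial finite subgroups
correspond to the cone points of finite order, and these subgroups act freely on
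$E$.

\subsection{Triangulations}

A \emph{polygon} is a pair $(T,G)$, with $T\subseteq E$ preserved by a subgroup
$G\subseteq\Gamma$, of one of the following types.
\begin{itemize}
\item[(P1)] $(T,G)=(E,\Gamma)$.
\item[(P2)] $T$ and $G$ are finite, and $|T|\ge2$.
\item[(P3)] $G$ is the stabilizer of a cusp $x$, and $T\setminus\{x\}$ is a
nonempty union of finitely many $G$-orbits.
\end{itemize}
The convex hull of $T$ modulo $G$ is again a marked orbifold, apart from the
degenerate case $|T|=2$. For (P2) it is a disc, with one cone point if $G$ is
nontrivial. For (P3) it is a disc with one puncture if $x\in T$, and a disc with
one cone point of infinite order otherwise.

A \emph{chord} $tt'$ is a pair of distinct points of $T$, drawn as a geodesic;
consecutive points are allowed. It \emph{splits} a set $W$ if $t,t'\notin W$ and
$W$ meets both arcs $(t,t')$ and $(t',t)$. Equivalently,
$\{t,t'\}\not\perp W$. Two chords \emph{cross} if one splits the other.

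A $G$-invariant set $\Delta$ of noncrossing chords projects to a system of
disjoint simple arcs. So it has finitely many orbits, and any chord crosses only
finitely many of its members. It cuts the convex hull of $T$ into convex
\emph{regions}. If $\Delta$ is maximal, we call it a \emph{triangulation}. In a
triangulation:
\begin{itemize}
\item each lift of a cone point of order $2$ lies on a chord;
\item each lift of a cone point of order $p\ge3$ has its own region, a $p$-gon
whose vertices form one orbit of the stabilizer of that lift;
\item all other regions are triangles with trivial stabilizer, called
\emph{ordinary}.
\end{itemize}

Let $r$ and $f$ be the numbers of orbits of chords and of ordinary triangles.
Let the quotient have $b$ boundary marked points and $c$ cone points, and let
$\chi'$ be its Euler characteristic with the punctures removed. In the quotient,
regard each cone point as lying in a monogon. Then $\chi'=b-r+f+c$ and
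$3f+c=2r-b$. Therefore
\begin{equation}\label{eq:euler}
r-2f=\chi',\qquad 2r-3f=b+c.
\end{equation}
This also holds for $|T|=2$, where $r=1$, $f=0$, $\chi'=1$ and $b+c=2$.

Finally, a triangulation is a connected graph on $T$, and
\begin{equation}\label{eq:delete}
\parbox{0.85\textwidth}{after deleting one vertex, it either remains connected
or has only infinite components.}
\end{equation}
Indeed, two consecutive neighbors of the deleted vertex lie on a common region.
If this region is finite, they are joined along its boundary. Otherwise each of
them lies on an infinite path along that boundary.

\section{Proof of Theorem B}\label{sec:proof}

In this section we assume the following statement.

\begin{theorem}\label{tm:support}
Let $(T,G)$ be a polygon, and let $\HH$ be a $G$-invariant c-collection of finite
subsets of $T$. Then there is a triangulation in which every nonempty member of
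$\HH$ induces a connected subgraph.
\end{theorem}

Let $\C$ be as in Theorem~B. Extend it, by Zorn's lemma, to a maximal invariant
c-collection $\F$ of admissible multisets of all sizes. Let $\F_j$ consist of the
members of size $j$. Then $\F_k=\C$, so it suffices to count the orbits in
$\F_k$. Every admissible multiple $jx$ of a point, including $0$, is chord
separated from all multisets and so lies in $\F$.

For $S\in\F$, let $\Gamma_S$ be its stabilizer, and put
\[
T^\pm(S):=\{t\in E\colon S\pm t\in\F\}.
\]
Let $\Delta^\pm(S)$ be the set of chords $tt'$ of $T^\pm(S)$ such that
$S\pm(t+t')\in\F$. These chords do not cross, because $\F$ is a c-collection.
Call $X,X'\in\F_j$ \emph{adjacent} if $X\wedge X'\in\F_{j-1}$ and
$X\vee X'\in\F_{j+1}$. Equivalently, $X=S+t$ and $X'=S+t'$ with
$tt'\in\Delta^+(S)$. For $W\ge S$ put
\[
H_S(W):=\supp(W-S)\cap T^+(S).
\]
We show that the sets $\Delta^\pm(S)$ are triangulations, and then
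sum~\eqref{eq:euler} over them.

\subsection{Three local lemmas}

The statements and proofs in this subsection remain valid with the order on
multisets reversed, that is, with $T^-,\Delta^-,\wedge$ in place of
$T^+,\Delta^+,\vee$.

\begin{lemma}\label{lm:join}
Let $S\in\F$, let $t,t'\in T^+(S)$ be distinct, and let $V:=S+t+t'$.

{\rm(i)} If a multiset $W$ is chord separated from $S+t$ and $S+t'$ but not from
$V$, then $W\ge S$ and $tt'$ splits $\supp(W-S)$.

{\rm(ii)} If $V\perp\F$ and $V\notin\F$, then $tt'$ crosses $\gamma(tt')$ for
some $\gamma\in\Gamma_S$.
\end{lemma}

\begin{proof}
(i) An alternation of $V-W$ must be destroyed by subtracting either $t$ or $t'$.
So its positive points are $t,t'$, and $W$ agrees with $S$ at both. Its negative
points lie in $\supp(W-S)$, one on each side of $tt'$. If $S(s)>W(s)$ for some
$s$, then $s$ could replace $t$ or $t'$ in the alternation, which we have just
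excluded.

(ii) The multiset $V=(S+t)\vee(S+t')$ is admissible. By the maximality of $\F$,
we have $V\not\perp\gamma V$ for some $\gamma$. Since $\gamma V\perp\F$, part (i)
gives $V\wedge\gamma V=S$. By symmetry, $V\wedge\gamma V=\gamma S$. So
$\gamma S=S$, and $V-\gamma V=t+t'-\gamma t-\gamma t'$ has an alternation.
\end{proof}

\begin{lemma}\label{lm:path}
Let $S\le W$ be members of $\F$, and let $tt'$ be a chord of $T^+(S)$ disjoint
from $\supp(W-S)$. Suppose a path of adjacent members, all of them $\le W$, leads
from $S$ to some $X$ with $X(w)>S(w)$, where $w\in(t,t')$. Then $H_S(W)$ meets
$(t,t')$.
\end{lemma}

\begin{proof}
For $V\in\F$ with $V\le W$, let $P(V)$ be the set of points where $V>S$. It
avoids $t$ and $t'$. If $V\not\ge S$, then $tt'$ does not split $P(V)$.
Otherwise two points of $P(V)$, a point where $V<S$, and one of $t,t'$ would form
an alternation of $V-(S+t)$ or of $V-(S+t')$.

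Let the path be $S=X_0,X_1,\dots,X_s=X$; we may assume it does not return to $S$.
Then $P(X_i)\ne\emptyset$ for $i\ge1$. The member $V:=X_i\vee X_{i+1}$ has size
$|S|+1$, so either $V\not\ge S$ or $P(V)$ is one point. In both cases
$P(V)=P(X_i)\cup P(X_{i+1})$ lies on one side of $tt'$. Hence
$P(X_1)\subset(t,t')$. Now $X_0\vee X_1=S+u$ with $u\in H_S(W)\cap(t,t')$.
\end{proof}

\begin{lemma}\label{lm:crit}
Let $S\in\F$. Suppose that $(T^+(S),\Gamma_S)$ is a polygon, and that for each
$W\ge S$ in $\F$, every chord of $T^+(S)$ that splits $\supp(W-S)$ also splits
$H_S(W)$. Then:

{\rm(i)} $\Delta^+(S)$ is a triangulation in which every nonempty $H_S(W)$ is
connected;

{\rm(ii)} if $O$ is the vertex set of a finite region of $\Delta^+(S)$, then
$S+I\in\F$ for every set $I$ of consecutive vertices of $O$, including $I=O$.
\end{lemma}

\begin{proof}
(i) We have $W>W'$ on $H_S(W)\setminus H_S(W')$. So the sets $H_S(W)$ form a
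$\Gamma_S$-invariant c-collection. Let $\Delta$ be a triangulation given by
Theorem~\ref{tm:support}. A chord that crosses no chord of $\Delta$ cannot split
a connected set. Therefore
\begin{equation}\label{eq:nosplit}
\text{such a chord splits no set $\supp(W-S)$ with $W\in\F$, $W\ge S$.}
\end{equation}
By Lemma~\ref{lm:join}, $\Delta\subseteq\Delta^+(S)$. Equality follows from the
maximality of $\Delta$.

(ii) This is clear for $|I|\le2$. Let $I=\{o_1,\dots,o_i\}$ in order, with
$i\ge3$, and put $S':=S+o_2+\dots+o_{i-1}$. By induction on $i$, we have
$S'\in\F$ and $o_1,o_i\in T^+(S')$. If $W\ge S'$ and $o_1o_i$ splits
$\supp(W-S')$, then it also splits $\supp(W-S)$. So $S+I\perp\F$,
by~\eqref{eq:nosplit} and Lemma~\ref{lm:join}(i).

If $S+I\notin\F$, then by Lemma~\ref{lm:join}(ii) some $u\in T^+(S')$ lies on the
side of $o_1o_i$ opposite to $o_2$. Then $W:=S'+u$
violates~\eqref{eq:nosplit}.
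\end{proof}

\subsection{The upper and lower triangulations}

For $W\in\F$, let $\F_j(W):=\{X\in\F_j\colon X\le W\}$.

\begin{prop}\label{pr:up}
The following hold for every $j\ge0$.

{\rm(a)} If $W\in\F$ and $|W|\ge j$, then $\F_j(W)$ is connected. For each
$x\in E$ it contains a member $X$ with $X(x)=\min\{W(x),j\}$.

{\rm(b)} $\F_{j+1}$ has finitely many orbits.

{\rm(c)} Let $S\in\F_j$. If $|T^+(S)|\ge2$, then $S$ satisfies the hypotheses of
Lemma~\ref{lm:crit}. In any case, $H_S(W)$ is nonempty and connected for every
$W\ge S$ in $\F$ other than $S$.
\end{prop}

\begin{proof}
We use induction on $j$. For $j=0$, (a) and (b) are clear. Assume (a) for $j$,
and all three statements for smaller values.

We prove (b) for $j\ge1$. Let $V\in\F_{j+1}$ not be a multiple of a point. By
(a), $V$ is the pointwise maximum of the connected set $\F_j(V)$. So this set
contains two adjacent members, and
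\begin{equation}\label{eq:top}
V=R+t+t'\quad\text{for some }R\in\F_{j-1}\text{ and }tt'\in\Delta^+(R).
\end{equation}
By induction there are finitely many orbits of such pairs $(R,tt')$.

We prove (c). By (b), $T^+(S)$ has finitely many $\Gamma_S$-orbits. So if it has
at least two points, it is a polygon: of type (P1) if $S=0$, of type (P3) if $S$
is a positive multiple of a cusp, and of type (P2) otherwise.

Let $W\ge S$ and $w\in\supp(W-S)$. If $S=jw$, then $w\in H_S(W)$. Otherwise
$S(w)<\min\{W(w),j\}$, so by (a) a path in $\F_j(W)$ leads from $S$ to some $X$
with $X(w)>S(w)$. Its first step shows that $H_S(W)\ne\emptyset$. By
Lemma~\ref{lm:path}, $H_S(W)$ meets the side containing $w$ of any chord that
splits $\supp(W-S)$. Thus Lemma~\ref{lm:crit} applies, and (c) follows.

Finally, we prove (a) for $j+1$. Each $V\in\F_{j+1}(W)$ lies above a member of
$\F_j(W)$, by (a) applied to $V$. For $S\in\F_j(W)$, the members of $\F_{j+1}(W)$
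above $S$ form a nonempty connected set, by (c). For adjacent $S,S'$ these sets
share $S\vee S'$. So $\F_{j+1}(W)$ is connected. If $W(x)>j$, take $X:=(j+1)x$.
Otherwise take any $X\in\F_{j+1}(W)$ above a member $S\in\F_j(W)$ with
$S(x)=W(x)$.
\end{proof}

By~\eqref{eq:top}, $|T^-(V)|\ge2$ whenever $V$ is not a multiple of a point. We
need a similar fact for $T^+$.

\begin{lemma}\label{lm:room}
If $S\in\F$ and $|S|<k$, then $|T^+(S)|\ge2$.
\end{lemma}

\begin{proof}
Let $E$ be finite. Then $\{m-X\colon X\in\F\}$ is also a maximal invariant
c-collection. By~\eqref{eq:room}, $m-S$ is not a multiple of a point, so the
preceding remark applies to it.

Let $E$ be infinite, and suppose $T^+(S)\subseteq\{x\}$. Then $j:=|S|\ge1$. Put
$\G_i:=\{X\in\F_i\colon X(x)\le S(x)\}$ and $\K_j:=\{S\}$. Recursively, let
$\K_{i-1}$ consist of the members of $\F_{i-1}$ lying below a member of $\K_i$.
Each $\K_i$ is finite and nonempty. The member $S$ is isolated in $\G_j$.

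Suppose $\K_i$ is a union of components of $\G_i$, and let $R\in\K_{i-1}$. The
members of $\G_i$ above $R$ correspond to the vertices of $\Delta^+(R)$, with at
most one vertex deleted. Some component of this graph lies in the finite set
$\K_i$. By~\eqref{eq:delete}, all of it does. So if $R'\in\G_{i-1}$ is adjacent
to $R$, then $R\vee R'\in\K_i$, and hence $R'\in\K_{i-1}$. Thus $\K_{i-1}$ is a
union of components of $\G_{i-1}$.

Continuing down to $i=1$ and $R=0$, we find that $E\setminus\{x\}$ lies in the
finite set $\K_1$, a contradiction.
\end{proof}

\begin{prop}\label{pr:down}
Let $U\in\F_j$, with $j\le k$, not be a multiple of a point. Then $U$ satisfies
the hypotheses of the reversed Lemma~\ref{lm:crit}. In particular, $\Delta^-(U)$
is a triangulation.
\end{prop}

\begin{proof}
The pair $(T^-(U),\Gamma_U)$ is a polygon of type (P2). Let $W\le U$ be a member
of $\F$, and let $w\in\supp(U-W)$.

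For $i\ge|W|$, the set $\{X\in\F_i\colon X\ge W\}$ is connected. This follows by
induction on $i$. Indeed, by the last assertion of
Proposition~\ref{pr:up}(c), any member above $W$ is reached from $W$ by adding
one point at a time within $\F$. The members $S+t$ above a given $S$ form a
connected set, and for adjacent $S,S'$ these sets meet.

By Lemma~\ref{lm:room}, we can climb from $W$ to $\F_j$ without adding the point
$w$. Hence a path of members $\ge W$ leads from $U$ to some $X$ with
$X(w)<U(w)$. Now apply the reversed Lemma~\ref{lm:path}.
\end{proof}

\subsection{Counting orbits}

Let $\beta_j$ be the number of cone points $q$ with $p(q)\mid j$. In particular,
$\beta_0=|Q|$ and $\beta_1=0$.

\begin{lemma}\label{lm:fixed}
For $1\le j\le k$, exactly $\beta_j$ orbits in $\F_j$ have nontrivial finite
stabilizers. Each such stabilizer is a maximal finite subgroup.
\end{lemma}

\begin{proof}
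Let $C$ be a maximal finite subgroup, of order $p\ge2$. Two distinct multisets of
equal size fixed by the same nontrivial rotation are not chord separated, since
the positive and negative points of their difference interlace. So at most one
$S\in\F_j$ is fixed by a given nontrivial element of $C$. As $C$ is abelian, this
$S$ is fixed by all of $C$. Then $\Gamma_S=C$ and $p\mid j$.

Conversely, $C$ fixes $0$. If $C$ fixes $S\in\F$ with $|S|<k$, then
$\Delta^+(S)$ has a chord or a region whose vertex set $O$ is a $C$-orbit. By
Lemma~\ref{lm:crit}(ii), $S+O$ is a fixed member of size $|S|+p$. So $C$ fixes a
member of $\F_j$ whenever $p\mid j$.
\end{proof}

Call a multiset \emph{cuspidal} if it is a positive multiple of a cusp. For
$j\ge1$, let $v_j$ be the number of non-cuspidal orbits in $\F_j$, and put
$v_0:=\chi$. Define $e_j,r_j,f_j$ as the numbers of orbits of pairs consisting of
$S\in\F_j$ and, respectively:
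\begin{itemize}
\item a point $t\in T^+(S)$ such that $S+t$ is not cuspidal;
\item a chord of $\Delta^+(S)$;
\item an ordinary triangle of $\Delta^+(S)$.
\end{itemize}
These numbers are zero for $j<0$. Let $\nu_j$ be the number of $x\in M_\partial$
with $m(x)\ge j$. Let $\pi_j$ be the number of $x\in M_\circ$ with $m(x)=j$.

Sum~\eqref{eq:euler} over the triangulations $\Delta^+(S)$, taking one $S$ from
each orbit in $\F_j$. A nonzero non-cuspidal $S$ gives a disc. A cuspidal $S=jx$
gives a punctured disc if $j<m(x)$, and a disc with one cone point if $j=m(x)$.
Using Lemmas~\ref{lm:room} and~\ref{lm:fixed}, we obtain
\begin{equation}\label{eq:up}
r_j-2f_j=v_j+\pi_j,\qquad 2r_j-3f_j=e_j+\beta_j+\pi_j\qquad(0\le j<k).
\end{equation}

Next sum over the triangulations $\Delta^-(U)$, for $U\in\F_j$. A chord
$tt'\in\Delta^-(U)$ is the same as a chord $tt'\in\Delta^+(U-t-t')$. By
Lemma~\ref{lm:crit}(ii) and its reverse, $(S,O)\mapsto(S+O,O)$ is an equivariant
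bijection between the triangles of the upper triangulations with $|S|=j-3$ and
those of the lower ones with $|U|=j$. The $\nu_j$ orbits of non-cuspidal
multiples $jx$ carry no chords, and each contributes $1$ to $v_j$ and to
$e_{j-1}$. Hence, for $1\le j\le k$,
\begin{equation}\label{eq:down}
r_{j-2}-2f_{j-3}=v_j-\nu_j,\qquad 2r_{j-2}-3f_{j-3}=e_{j-1}+\beta_j-\nu_j.
\end{equation}

Let $3\le j\le k$. Eliminating $f$ from~\eqref{eq:up} at $j-2$, and
from~\eqref{eq:down} at $j-1$, gives
\begin{align*}
r_{j-2}&=2e_{j-2}+2\beta_{j-2}-3v_{j-2}-\pi_{j-2},\\
r_{j-3}&=2e_{j-2}+2\beta_{j-1}-3v_{j-1}+\nu_{j-1}.
\end{align*}
The first equations of~\eqref{eq:down} at $j$ and of~\eqref{eq:up} at $j-3$ give
\[
r_{j-2}-r_{j-3}=v_j-\nu_j-v_{j-3}-\pi_{j-3}.
\]
Comparing, we find that
\[
v_j-2v_{j-1}+v_{j-2}-\nu_j+2\beta_{j-1}+\pi_{j-2}
\]
does not depend on $j$ for $2\le j\le k$. We have $v_1=e_0=\nu_1$ and
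$v_2=\nu_2+r_0=\nu_2+2\nu_1+2|Q|-3\chi$. So the constant is $2|Q|-2\chi$.

The second difference $\tau_p(j)-2\tau_p(j-1)+\tau_p(j-2)$ is $0$ if $p\mid j-1$,
and is $1$ otherwise. Therefore the solution of the recurrence is
\begin{equation}\label{eq:vj}
v_j=\sum_{i=1}^j(j-i+1)\nu_i+2\sum_{q\in Q}\tau_{p(q)}(j)-(j^2-1)\chi
-\sum_{x\in M_\circ}\max\{j-1-m(x),0\}.
\end{equation}
Take $j=k$ and add the $\pi_k$ cuspidal orbits. This gives the number in
Theorem~B, and completes its proof modulo Theorem~\ref{tm:support}. \qed

\section{Invariant supports}\label{sec:support}

We now prove Theorem~\ref{tm:support}. The idea is to shrink a set one element at
a time, keeping it compatible with its translates, until it becomes a new chord.

\subsection{Free elements}

Let $\HH$ be a c-collection of finite sets. Call $c\in W$ \emph{free in}
$W\in\HH$ if $W-c\perp\HH$.

We use the following theorem of Galashin~\cite[Theorem~1.2]{Ga}. Let
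$\xi_1,\dots,\xi_N\in\mathbb R^3$ point to the consecutive vertices of a convex
polygon in the plane $z=1$, and represent $X\subseteq[N]$ by $\sum_{i\in X}\xi_i$.
Then the maximal c-collections in $2^{[N]}$ are exactly the vertex sets of the
fine zonotopal tilings of $Z=\sum_i[0,\xi_i]$.

\begin{lemma}\label{lm:two}
Every $W\in\HH$ with $|W|\ge2$ has at least two free elements.
\end{lemma}

\begin{proof}
Keep only $W$ and one witness for each non-free element. This finite collection
is contained in the vertex set of a fine tiling of some $Z$ with $N\ge3$. The
segment from $w:=\sum_{i\in W}\xi_i$ to $0$ lies in $Z$. So it starts inside a
parallelepiped of the tiling having $W$ as a vertex. If $B$ is the set of edge
directions of this tile, then
\[
\sum_{i\in B\cap W}\lambda_i\xi_i=w+\sum_{i\in B\setminus W}\lambda_i\xi_i
\qquad\text{with all }\lambda_i\ge0.
\]
Each $\xi_i$ spans an extreme ray of the cone generated by all of them, and
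$|W|\ge2$. Hence $|B\cap W|\ge2$. For $i\in B\cap W$, the set $W-i$ is a vertex
of the tile, so $i$ is free.
\end{proof}

For distinct finite sets $V,W$ containing $c$, go once around the circle starting
at $c$. Write $W>_cV$ if the first element of $W\triangle V$ is in $W$. Write
$W>^cV$ if the last one is in $W$. Both relations are lexicographic orders, and
so are transitive.

Let $W$ have the least size in $\HH$. Then
\begin{equation}\label{eq:nonfree}
\parbox{0.85\textwidth}{$c\in W$ is not free if and only if $W>_cV$ and $W>^cV$
for some $V\in\HH$ containing $c$.}
\end{equation}
Indeed, an alternation of $(W-c)-V$ must have the form $c,v,x,u$, with
$c\in W\cap V$, $v,u\in W\setminus V$ and $x\in V\setminus W$. As $W\perp V$, the
first and last elements of $W\triangle V$ then lie in $W$. Conversely, suppose
they lie in $W$. Since $|V|\ge|W|$, some $x\in V\setminus W$ lies between them,
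and we get an alternation.

\begin{lemma}\label{lm:exchange}
Let $W,W'$ both have the least size in $\HH$. Let $b$ be free in $W$ and $b'$ be
free in $W'$, and suppose $W-b\not\perp W'-b'$. Then $b\ne b'$, and both lie in
$W\cap W'$. After exchanging $(W,b)$ with $(W',b')$ if necessary:

{\rm(i)} $W$ and $W'$ agree on $[b,b']$, and $W'>_bW$ and $W>^bW'$;

{\rm(ii)} $W$ and $W'$ have the same free elements in $[b,b']$.
\end{lemma}

\begin{proof}
(i) We have $W-b\perp W'$ and $W\perp W'-b'$. So an alternation of
$(W-b)-(W'-b')$ has $b$ as a negative point and $b'$ as a positive point. Its
other points are some $x\in W\setminus W'$ and $x'\in W'\setminus W$. Up to the
exchange, the cyclic order is $x,b,b',x'$.

No point of $W\setminus W'$ lies in $(b,x')$, because $W-b\perp W'$. No point of
$W'\setminus W$ lies in $(x,b')$, because $W\perp W'-b'$. This gives (i).

(ii) Let $c\in W\cap[b,b']$ be non-free in $W$, with $V$ as
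in~\eqref{eq:nonfree}. If $V$ agreed with $W$ on $[b,c]$, it would show that $b$
is not free in $W$. So the last element of $W\triangle V$ before $c$ lies in
$[b,c]$, where $W$ and $W'$ agree. Hence $W'>^cV$. Also $W'>_cW>_cV$, by (i).
Thus $c$ is not free in $W'$. The converse follows by reversing the cyclic order
and exchanging the roles of $W$ and $W'$.
\end{proof}

\subsection{Shrinking an orbit}

Let $R\subseteq E$ be preserved by a subgroup $K\subseteq\Gamma$. A \emph{gap} of
a finite set $W\subseteq R$ is an open arc between cyclically consecutive
elements of $W$ that contains a point of $R$. Call $W$ a \emph{run} if it has at
most one gap. A run is chord separated from every finite subset of $R$.

\begin{prop}\label{pr:shrink}
Let $\HH$ be a nonempty $K$-invariant c-collection of finite subsets of $R$, none
of which is a run. Then $\HH$ lies in a $K$-invariant c-collection containing a
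two-element subset of $R$ that is not a run.
\end{prop}

\begin{proof}
Let $W\in\HH$ have the least size, and assume $|W|\ge3$. By induction on this
size, it suffices to find a free $b\in W$ such that $W-b$ is not a run and is
chord separated from all its $K$-translates.

List the free elements of $W$ in cyclic order as $b_i$, $i\in\Z/s\Z$. Here
$s\ge2$, by Lemma~\ref{lm:two}. Write $i\sim j$ if some order-preserving
$\gamma\in K$ satisfies
\[
\gamma b_i=b_j,\qquad\gamma b_{i+1}=b_{j+1},\qquad
\gamma W\cap[b_j,b_{j+1}]=W\cap[b_j,b_{j+1}].
\]
This is an equivalence relation. Write $i\succ j$ if, in addition,
$\gamma W>_{b_j}W$. The relation $\succ$ is transitive. It is irreflexive,
because an element fixing two points is trivial. So each class of $\sim$ contains
a $\succ$-maximal index.

\medskip\noindent\emph{Claim. If $j$ is $\succ$-maximal, then $W-b_j$ is chord
separated from all its $K$-translates.}

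\smallskip
Put $b:=b_j$, and suppose $W-b\not\perp\gamma(W-b)$. Apply
Lemma~\ref{lm:exchange} with $W':=\gamma W$ and $b':=\gamma b$. The sets $W$ and
$W'$ have the same free elements on one of the closed arcs with ends $b,b'$.
Also, $\gamma$ maps the free elements of $W$ onto those of $W'$.

If $\gamma$ reversed the cyclic order, it would map the free elements on this arc
onto themselves in reverse order. It would then exchange $b$ and $b'$, which is
impossible by Section~\ref{sec:tri}. So $\gamma$ preserves the order. Replacing
$\gamma$ by $\gamma^{-1}$ if necessary, we may assume that
Lemma~\ref{lm:exchange} holds without the exchange.

Then $b_j$ and $b_{j+1}$ lie in $[b,b']$, and they are consecutive free elements
of $W'$ as well. So they equal $\gamma b_i$ and $\gamma b_{i+1}$ for some $i$. By
Lemma~\ref{lm:exchange}(i), $i\succ j$. This contradiction proves the claim.

\medskip
Take a maximal $j$. If $W-b_j$ is not a run, we are done. Otherwise $W$ has
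exactly two gaps, one on each side of $b_j$. As $|W|\ge3$, no other element of
$W$ has gaps on both sides. But if all indices were equivalent, then $i\sim j$
and $i-1\sim j-1$ would give gaps on both sides of every $b_i$. So there is a
class not containing $j$. For a maximal index $j'$ in that class, $W-b_{j'}$ is
not a run, and $b:=b_{j'}$ is as required.
\end{proof}

\subsection{Proof of Theorem~\ref{tm:support}}

The case $|T|=2$ is trivial. Otherwise, let $\Delta$ be maximal among the
$G$-invariant sets of noncrossing chords that split no member of $\HH$. Consider
a region of $\Delta$, with vertex set $R\subseteq T$ and stabilizer $K$. We first
show that
\begin{equation}\label{eq:trace}
\text{a chord $d$ of $R$ that splits $W\in\HH$ also splits $W\cap R$.}
\end{equation}
Let $w,w'\in W$ lie on opposite sides of $d$. If $w\notin R$, then $w$ is cut off
from the region by one of its sides $tt'\in\Delta$. The point $w'$ lies on the
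other side of $tt'$, so one of $t,t'$ is in $W$. This point is not an end of $d$,
and it lies on the same side of $d$ as $w$. So it can replace $w$. The same
applies to $w'$, proving~\eqref{eq:trace}.

Suppose that some of the sets $W\cap R$ are not runs. Apply
Proposition~\ref{pr:shrink} to these sets. We get a chord $d$ that passes through
the interior of the region, crosses none of its $K$-translates, and splits no
$W\cap R$. The other $G$-translates of $d$ lie in other regions.
By~\eqref{eq:trace}, the orbit $Gd$ can be added to $\Delta$, a contradiction.

So all sets $W\cap R$ are runs. By~\eqref{eq:trace}, no chord lying in a region
splits a member of $\HH$. The maximality of $\Delta$ now shows that it is a
triangulation.

It remains to connect two points $w,w'$ of a member $W$ within $W$. We use
induction on the number of chords of $\Delta$ crossing $ww'$. If there are none,
then $w,w'$ lie in a common region. They are connected along its boundary,
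because $W\cap R$ is a run. Otherwise, a chord crossing $ww'$ has an end
$t\in W$, since it does not split $W$. Every chord of $\Delta$ that crosses $wt$
or $tw'$ also crosses $ww'$, and the chosen chord crosses neither. So induction
applies to $wt$ and $tw'$.

This proves Theorem~\ref{tm:support}, and with it Theorems~B and~A. \qed

\section{Additional results and a generalization}\label{sec:concl}

Section~\ref{sec:proof} counts the orbits in every $\F_j$ with $j\le k$, for an
arbitrary maximal $\F$. So it also extends Galashin's purity theorem for chord
separation.

\begin{corollary}
All maximal $\Gamma$-invariant c-collections of admissible multisets of size at
most $k$ have the same number of orbits. For $1\le j\le k$, the number of orbits
of size-$j$ members is $v_j+|\{x\in M_\circ\colon m(x)\ge j\}|$, with $v_j$ given
by~\eqref{eq:vj}.
\end{corollary}

Next consider a disc with one cone point.

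\begin{corollary}
Let $n=pd\ge3$ with $p\ge2$, and let $1\le k<n$. Let $\C$ be a maximal
ws-collection of $k$-subsets of $\Z/n\Z$ invariant under $i\mapsto i+d$. Let
$k_1,\dots,k_p$ be the sizes of the residue classes modulo $p$ in $[k]$, and let
$k'$ be the remainder of $k$ modulo $p$. Then $\C$ has $1+\sum_ik_i(d-k_i)$
orbits, and
\[
|\C|=\begin{cases}
k(n-k)+1&\text{if }k'=0,\\
k(n-k)+1-(k'-1)(p-k'-1)&\text{otherwise.}
\end{cases}
\]
\end{corollary}

\begin{proof}
Apply Theorem~B with $|M_\partial|=d$, $m\equiv1$ and $\chi=1$, using
$2\tau_p(k)=k^2-\sum_ik_i^2$. By Lemma~\ref{lm:fixed}, every orbit has $p$
members, except for one fixed set when $k'=0$. Finally,
$p\sum_ik_i^2=k^2+k'(p-k')$.
\end{proof}

Thus a symmetric collection of size $k(n-k)+1$ exists exactly when
$k\equiv0,\pm1\pmod p$, which recovers the existence criterion
of~\cite{PTZ,CGHW}. In that case \emph{every} symmetric ws-collection extends to
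one.

Theorem~B covers cone points but not mirror boundaries. The absence of
reflections in $\Gamma$ is used in Proposition~\ref{pr:shrink} and in the
description of triangulations. We have not settled purity for groups containing
reflections.

We finish with the affine form of the theorem of~\cite{DKK} on pairs of
permutations. Following that paper, call an $\omega'$-chamber set a \emph{left
set} for $\omega'$. Call $X$ a \emph{right set} for $\omega'$ if it contains,
with each $i$, all $j>i$ such that $\omega'(j)<\omega'(i)$.

\medskip\noindent\textbf{Theorem A$'$} \emph{Let $\omega',\omega$ be affine
permutations such that every inversion of $\omega'$ is an inversion of $\omega$.
Then every maximal periodic ws-collection $\C$ of sets that are left for $\omega$
and right for $\omega'$ has $\ell(\omega)-\ell(\omega')+n$ orbits.}

\begin{proof}
Below, ``left'' and ``right'' refer to $\omega'$. Every left set is an
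$\omega$-chamber set. If $X$ is left and $Y$ is right, then all of $X\setminus Y$
precedes all of $Y\setminus X$, so $X$ and $Y$ are weakly separated. The
$\omega$-chamber sets that are both left and right are the sets
$J_c:=\omega'^{-1}(\Z_{\le c})$, which form $n$ orbits.

Let $\C'$ be a maximal periodic ws-collection of left sets. Then $\C\cup\C'$ is a
ws-collection, and $\C\cap\C'=\{J_c\colon c\in\Z\}$. By Theorem~A, it suffices to
show that $\C\cup\C'$ is a maximal periodic ws-collection of $\omega$-chamber
sets. For this we show that an $\omega$-chamber set $X$ weakly separated from all
$J_d$ is left or right.

Put $\phi_d:=1_{J_d}-1_X$, and choose $c$ so that $\phi_c$ has sum zero. Along
$\Z$, the function $\phi_d$ has no pattern $+,-,+$ for $d>c$, and no pattern
$-,+,-$ for $d<c$. If $\phi_c$ had the pattern $+,-,+$, its middle block would
contain at least two points, and the pattern would survive in $\phi_{c+1}$. The
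pattern $-,+,-$ is excluded in the same way. So $\phi_c$ changes sign at most
once. If $\phi_c=0$, then $X=J_c$.

Suppose $\phi_c\ne0$ and its negative points precede its positive points. If some
$\phi_d$ had a positive point before a negative one, we would get the pattern
$+,-,+$ when $d>c$, and $-,+,-$ when $d<c$. So $X\setminus J_d$ precedes
$J_d\setminus X$ for every $d$, which means that $X$ is left. If instead the
positive points of $\phi_c$ come first, the same argument shows that $X$ is
right.
\end{proof}

\end{document}
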